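\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[a4paper, left=2.5cm, right=2.5cm, top=3cm, bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Geometric Brownian Motion Is Not Determined by Its Mixed Moments or by Its Expected Signature}
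\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a continuous process whose law differs from that of geometric Brownian motion, although the two have the same mixed moments at all finite collections of times. This solves a problem posed by Filipovi\'c and Larsson. The new law has an explicit density with respect to the old one, which can be taken uniformly close to $1$. A variant of the construction also preserves all finite-dimensional marginals up to any prescribed order.

These results follow from a Krein-type condition for exponentials of Gaussian processes, which applies equally to fractional Brownian motion of any Hurst index. As a consequence, the expected signature of time-augmented geometric Brownian motion does not determine its law, and linear functionals of this signature are not dense in any $L^p$. We characterise the square-integrable European payoffs that such functionals can approximate. Among payoffs of polynomial growth, these are exactly the polynomials.
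\end{abstract}

\section{Introduction}

The moment problem asks whether a probability distribution can be recovered from the expectations of polynomials. The best-known distribution for which this fails is the lognormal one \cite{Sti94,Hey63}. It is the one-dimensional marginal of geometric Brownian motion
\begin{equation}\label{eq:gbm}
X_t=x_0\exp\Big(\sigma W_t+\big(\mu-\tfrac12\sigma^2\big)t\Big),\qquad t\ge0,
\end{equation}
where $W$ is a standard Brownian motion, $x_0,\sigma>0$ and $\mu\in\R$. A process carries much more polynomial information than any one of its marginals, namely the mixed moments
\begin{equation}\label{eq:mixed}
\E\big[X_{t_1}^{k_1}\cdots X_{t_n}^{k_n}\big],\qquad t_1,\dots,t_n\ge0,\quad k_1,\dots,k_n\in\mathbb N .
\end{equation}
Whether these determine the law of \eqref{eq:gbm} is a question that arises in two settings.

The first is the theory of polynomial diffusions \cite{CKT12,FL16}. Their mixed moments can be computed from the generator, and they determine the law when the marginals have exponential moments. Geometric Brownian motion is the simplest polynomial diffusion to which this argument does not apply. Filipovi\'c and Larsson \cite[Section 4]{FL16} therefore posed the open problem of finding a process, different from geometric Brownian motion, that has the same mixed moments \eqref{eq:mixed}. They observed that any such process has a continuous version. To our knowledge no example has been given since.

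The second is the moment problem for the signature. The expected signature determines the law of the signature for Brownian motion \cite{Faw03} and, more generally, whenever it has infinite radius of convergence \cite{CL16}. Counterexamples can be imported from finite dimensions, for instance straight lines with lognormal slopes, and they motivate the normalised signature of \cite{CO22}. They do not tell us what happens for a diffusion started at a point. The dual question is whether linear functionals of the signature are dense in $L^p$. This holds for time-augmented Brownian motion; see \cite{CP25}. It matters for the price process \eqref{eq:gbm}, because signature methods for pricing and hedging approximate payoffs by such functionals \cite{LNP20}.

The classical counterexample does not extend to the process. Stieltjes' perturbation multiplies the density of $X_T$ by $1+\varepsilon\sin(2\pi W_T/(\sigma T))$. It preserves the moments of $X_T$ because it amounts to shifting $\log X_T$ by $\pm2\pi i$. A continuous shift of the path that starts at $0$ and reaches $2\pi i$ must pass through other values, and the moments at those times detect it.

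We replace the single shift by an average over a family of shifts, indexed by a real parameter $y$. The family is chosen so that each $X_t$ is multiplied by a Blaschke factor of the upper half-plane in the variable $y$. Every monomial is then multiplied by a bounded analytic function of $y$, which Cauchy's theorem annihilates. The reciprocal $1/X_t$ acquires a pole and survives. The weight in the average is an outer function that compensates for the cost of the shifts. This use of an analytic function with prescribed modulus comes from Krein's condition for the one-dimensional moment problem \cite{Kre45}.

In this way we solve the problem of Filipovi\'c and Larsson with an explicit density, and we answer both questions about the signature in the negative. The construction applies to the exponential of any Gaussian process whose Cameron--Martin space is sufficiently rich on one time interval. It also identifies the payoffs $f(X_T)$ that linear functionals of the signature can approximate: they are the ones that polynomials in $X_T$ alone can approximate.

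\paragraph{Outline of the paper}
Section~2 fixes notation and recalls the facts about Gaussian shifts and bounded analytic functions that we need. Section~3 proves the Krein condition and verifies it for several Gaussian processes. Section~4 treats geometric Brownian motion: it gives the explicit solution (Theorem~\ref{thm:main}), a solution with prescribed marginals, and the reason why no solution can be a martingale after discounting. Section~5 draws the consequences for the expected signature and for the approximation of payoffs. A routine lemma on iterated integrals is proved in the appendix.

\section{Preliminaries for the moment problem on path space}

We begin by recasting the problem as the search for a bounded random variable orthogonal to all polynomials. We then review the two classical tools from which this variable will be built.

\subsection{Mixed moments and annihilators}

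Let $\TT$ be a set and let $X=(X_t)_{t\in\TT}$ be a real process with finite moments of all orders on $(\Omega,\mathcal F,\PP)$, where $\mathcal F$ is generated by $X$ and the null sets. A \emph{monomial} is a product $X_{t_1}\cdots X_{t_n}$, with $n\ge0$ and repetitions allowed. We write $\cP$ for the real linear span of the monomials.

\begin{definition}[Annihilator]
An annihilator of $X$ is a bounded, possibly complex, random variable $F$ such that $\E[FP]=0$ for every $P\in\cP$.
\end{definition}

Suppose that $F$ is a nonzero real annihilator with $|F|\le1$, and let $0<\varepsilon<1$. Since $1\in\cP$,
\begin{equation}\label{eq:Q}
\QQ:=(1+\varepsilon F)\,\PP
\end{equation}
is a probability measure equivalent to $\PP$. The process $X$ has the same mixed moments under $\QQ$ as under $\PP$. Its law is different, because $F$ is a function of $X$. Moreover, for every $\xi\in L^1$,
\begin{equation}\label{eq:dist}
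\dist_{L^1}(\xi,\cP)\ge|\E[F\xi]| .
\end{equation}

\subsection{Review of Gaussian shifts}

Let $G=(G_t)_{t\in\TT}$ be a centred Gaussian process. Its Cameron--Martin space $\cH$ consists of the functions $h(t)=\E[\xi G_t]$, where $\xi$ ranges over the closed linear span of the $G_t$ in $L^2$. We write $\xi=I(h)$ and $\|h\|=\|I(h)\|_{L^2}$; see \cite{Jan97}. For $G=\sigma W$ on $[0,\infty)$, the space $\cH$ consists of the absolutely continuous $h$ with $h(0)=0$ and $h'\in L^2$, and
\begin{equation}\label{eq:cm}
I(h)=\frac1\sigma\int_0^\infty h'(t)\,dW_t,\qquad \|h\|^2=\frac1{\sigma^2}\int_0^\infty h'(t)^2\,dt .
\end{equation}

From now on $X_t=m(t)e^{G_t}$, with $m$ deterministic and positive. For $h\in\cH$ set
\[
Z(h):=\exp\Big(iI(h)+\tfrac12\|h\|^2\Big).
\]
The modulus of $Z(h)$ is the constant $e^{\|h\|^2/2}$. The formula for the Laplace transform of a Gaussian vector gives, for real $\lambda_1,\dots,\lambda_n$,
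\begin{equation}\label{eq:shift}
\E\Big[Z(h)\prod_{j=1}^nX_{t_j}^{\lambda_j}\Big]
=\E\Big[\prod_{j=1}^nX_{t_j}^{\lambda_j}\Big]\prod_{j=1}^ne^{i\lambda_jh(t_j)} .
\end{equation}
Thus $Z(h)$ acts as the imaginary shift $G\mapsto G+ih$.

\subsection{Review of bounded analytic functions}

Let $\HH=\{y\in\mathbb C:\operatorname{Im}y>0\}$ and let $H^\infty$ be the space of bounded holomorphic functions on $\HH$. We use two standard facts \cite[Chapters I and II]{Gar07}. First, each element of $H^\infty$ has nontangential limits almost everywhere on $\R$, which we denote by the same letter. Second, if $w\ge0$ is measurable and $\int_\R w(y)(1+y^2)^{-1}dy<\infty$, then there is an $O\in H^\infty$ without zeros in $\HH$ such that $|O|=e^{-w}$ almost everywhere on $\R$.

For $a\ge0$ define
\[
b_a(y):=\frac{1+iay}{1-iay}.
\]
Then $b_a\in H^\infty$, and $b_a(y)=e^{2i\arctan(ay)}$ for real $y$. If $a>0$, then $b_a$ maps $\HH$ conformally onto the unit disc and vanishes at $i/a$.

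\begin{lemma}\label{lem:cauchy}
Let $O\in H^\infty$ and put $\varphi(y)=\pi^{-1}(1-iy)^{-2}O(y)$. Then, for every $r\in H^\infty$ and $a>0$,
\[
\int_\R\varphi(y)r(y)\,dy=0,\qquad
\int_\R\frac{\varphi(y)}{b_a(y)}\,dy=\frac{4a}{(1+a)^2}\,O(i/a).
\]
\end{lemma}

\begin{proof}
Both integrands are bounded by a multiple of $|y|^{-2}$ for large $y\in\HH$. We may therefore integrate over the line $\operatorname{Im}y=\eta$, where $0<\eta<1/(2a)$, and close the contour upwards. The first integrand has no pole. The second has a single simple pole, at $i/a$, with residue $2\varphi(i/a)/(ia)$. Its integral is thus $4\pi\varphi(i/a)/a$, which is the stated value. On these lines both integrands are dominated by a multiple of $(1+(\operatorname{Re}y)^2)^{-1}$, so we can let $\eta\downarrow0$.
\end{proof}

\section{A Krein condition for exponentials of Gaussian processes}

We now combine the two tools of the previous section. Fix a function $s:\TT\to[0,\infty)$ that is not identically zero, and consider the shifts
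\begin{equation}\label{eq:theta}
\theta_y(t):=2\arctan\big(y\,s(t)\big),\qquad y\in\R .
\end{equation}
They are chosen so that $e^{i\theta_y(t)}=b_{s(t)}(y)$.

\begin{proposition}[Construction of annihilators]\label{prop:ann}
Assume that $y\mapsto\theta_y$ is a continuous map from $\R$ to $\cH$. Let $O\in H^\infty$ satisfy $|O(y)|\le e^{-\|\theta_y\|^2/2}$ for almost every real $y$. With $\varphi$ as in Lemma~\ref{lem:cauchy}, define
\begin{equation}\label{eq:FO}
F_O:=\int_\R\varphi(y)\,Z(\theta_y)\,dy .
\end{equation}
Then $F_O$ is an annihilator of $X$ and $|F_O|\le1$. Moreover, whenever $s(t)>0$,
\begin{equation}\label{eq:recip}
\E\big[F_OX_t^{-1}\big]=\frac{4s(t)}{(1+s(t))^2}\,O\big(i/s(t)\big)\,\E\big[X_t^{-1}\big].
\end{equation}
\end{proposition}

\begin{proof}
The inequality $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$ shows that $y\mapsto Z(\theta_y)$ is continuous with values in $L^2$. The assumption on $O$ gives
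\[
|\varphi(y)Z(\theta_y)|\le\frac1{\pi(1+y^2)} .
\]
Hence \eqref{eq:FO} converges as a Bochner integral in $L^2$. The right-hand side above has integral one, so $|F_O|\le1$ almost surely.

Let $M=X_{t_1}\cdots X_{t_n}$ be a monomial. By \eqref{eq:shift},
\[
\E[F_OM]=\E[M]\int_\R\varphi(y)\prod_{j=1}^nb_{s(t_j)}(y)\,dy .
\]
The product belongs to $H^\infty$, so the integral vanishes by Lemma~\ref{lem:cauchy}. Similarly, \eqref{eq:shift} with exponent $-1$ gives
\[
\E\big[F_OX_t^{-1}\big]=\E\big[X_t^{-1}\big]\int_\R\frac{\varphi(y)}{b_{s(t)}(y)}\,dy,
\]
and the second part of the lemma yields \eqref{eq:recip}.
\end{proof}

It remains to find an admissible $O$ that does not vanish. This is where a logarithmic integral enters.

\begin{theorem}[Krein condition]\label{thm:krein}
Assume that $y\mapsto\theta_y$ is a continuous map from $\R$ to $\cH$ and that
\begin{equation}\label{eq:krein}
\int_\R\frac{\|\theta_y\|^2}{1+y^2}\,dy<\infty .
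\end{equation}
Then $X$ has a nonzero real annihilator $F$ with $|F|\le1$, which is a function of the variables $I(\theta_y)$, $y\in\R$. In particular, the law of $X$ is not determined by its mixed moments, and $\cP$ is not dense in $L^p$ for any $p\ge1$.
\end{theorem}

\begin{proof}
By \eqref{eq:krein} there is an $O\in H^\infty$ without zeros such that $|O(y)|=e^{-\|\theta_y\|^2/2}$ almost everywhere. Then $F_O\ne0$ by \eqref{eq:recip}. Its real and imaginary parts are annihilators, and at least one of them is nonzero. The last assertions follow from \eqref{eq:Q} and \eqref{eq:dist}.
\end{proof}

As $y\to\infty$, the shift $\theta_y$ approaches $\pi\mathbf 1_{\{s>0\}}$. If $s$ leaves zero slowly, then this happens slowly enough for \eqref{eq:krein} to hold.

\begin{corollary}\label{cor:local}
Let $\TT\subseteq\R$ be an interval, let $[a,b]\subseteq\TT$ with $a<b$, and let $r\ge1$ be an integer. Suppose that every $h\in C^r(\R)$ vanishing outside $[a,b]$ belongs to $\cH$, with $\|h\|\le C\|h\|_{C^r}$. Then the hypotheses of Theorem~\ref{thm:krein} hold for
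\[
s(t)=\big((t-a)(b-t)\big)_+^{4r}.
\]
\end{corollary}

\begin{proof}
The $t$-derivatives of $\theta_y(t)$ up to order $r$ are jointly continuous in $(y,t)$ and vanish for $t\notin[a,b]$. Thus $y\mapsto\theta_y$ is continuous in $C^r$, and hence in $\cH$.

Put $q(t)=(t-a)(b-t)$ and $A(x)=2\arctan(x_+^{4r})$. Then $A$ and its first $r$ derivatives are bounded on $\R$, and
\[
\theta_y=\sgn(y)\,A\big(|y|^{1/(4r)}q\big).
\]
The chain rule gives $\|\theta_y\|_{C^r}\le C'(1+|y|^{1/4})$. Therefore $\|\theta_y\|^2\le C''(1+|y|^{1/2})$, and \eqref{eq:krein} holds.
\end{proof}

\begin{example}\rm
Let $\TT=[0,T]$ and $0<a<b<T$. The corollary applies to the following processes $G$.
\begin{enumerate}
\item Brownian motion, with $r=1$, by \eqref{eq:cm}.
\item The Ornstein--Uhlenbeck process $\int_0^te^{-\kappa(t-u)}dW_u$, with $r=1$. Here $\|h\|^2=\int_0^T(h'+\kappa h)^2dt$.
\item The Riemann--Liouville process $\int_0^t(t-u)^{H-1/2}dW_u$, for $H\in(0,1)$, with $r=2$. Here $h(t)=\int_0^t(t-u)^{H-1/2}k(u)\,du$, where $k$ is a constant multiple of $\int_0^u(u-x)^{1/2-H}h''(x)\,dx$, and $\|h\|\le\|k\|_{L^2[0,T]}$.
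\item Fractional Brownian motion of index $H\in(0,1)$, with $r=2$. Its spectral representation gives $\|h\|^2\le c_H\int_\R|\hat h(\xi)|^2|\xi|^{2H+1}d\xi$ when $h(0)=0$.
\end{enumerate}
Theorem~\ref{thm:krein} also covers several geometric Brownian motions with invertible covariance matrix. One takes $\TT=[0,T]\times\{1,\dots,d\}$ and shifts only the first coordinate.
\end{example}

\section{The moment problem for geometric Brownian motion}

For the rest of the paper $X$ is the process \eqref{eq:gbm} on $\TT=[0,\infty)$, so that $G=\sigma W$. We fix $T>0$ and write $v=\sigma^2T$.

\subsection{An explicit solution}

In this case the outer function can be written down. Take
\begin{equation}\label{eq:choice}
s(t)=(t/T)^2,\qquad O(y)=\exp\Big(-\frac\pi v\sqrt{-iy}\Big),
\end{equation}
with the principal branch of the square root.

\begin{lemma}\label{lem:explicit}
With the choice \eqref{eq:choice}, the map $y\mapsto\theta_y$ is continuous from $\R$ to $\cH$ and $O\in H^\infty$. For real $y$,
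\[
O(y)=\exp\Big(-\tfrac12\|\theta_y\|^2+i\sgn(y)\,\frac\pi v\sqrt{|y|/2}\Big).
\]
\end{lemma}

\begin{proof}
We have $\theta_y'(t)=4yT^2t/(T^4+y^2t^4)$. For $y\ne0$, substituting $t=Tu/\sqrt{|y|}$ in \eqref{eq:cm} gives
\[
\|\theta_y\|^2=\frac{16\sqrt{|y|}}{v}\int_0^\infty\frac{u^2\,du}{(1+u^4)^2}
=\frac{4\sqrt{|y|}}{v}\,\Gamma(\tfrac34)\Gamma(\tfrac54)=\frac\pi v\sqrt{2|y|}.
\]
This proves continuity at $y=0$. Continuity elsewhere follows by dominated convergence. On $\HH$ the real part of $\sqrt{-iy}$ is positive, so $O\in H^\infty$. Finally, $\sqrt{-iy}=\sqrt{|y|/2}\,(1-i\sgn y)$ for real $y$.
\end{proof}

\begin{theorem}[Solution of the problem of Filipovi\'c and Larsson]\label{thm:main}
Define
\begin{equation}\label{eq:F}
F:=\frac2\pi\int_0^\infty\cos\left(\frac1\sigma\int_0^\infty\frac{4yT^2t}{T^4+y^2t^4}\,dW_t+\frac\pi v\sqrt{\frac y2}+2\arctan y\right)\frac{dy}{1+y^2}.
\end{equation}
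For every $\varepsilon\in(0,1)$, the measure $\QQ=(1+\varepsilon F)\PP$ is a probability measure equivalent to $\PP$, and
\[
\E_\QQ\big[X_{t_1}^{k_1}\cdots X_{t_n}^{k_n}\big]=\E\big[X_{t_1}^{k_1}\cdots X_{t_n}^{k_n}\big]
\]
for all $n\ge1$, all $t_1,\dots,t_n\ge0$ and all $k_1,\dots,k_n\in\mathbb N$. On the other hand, for every $t>0$,
\begin{equation}\label{eq:diff}
\E_\QQ\big[X_t^{-1}\big]=\left(1+\varepsilon\,\frac{4T^2t^2}{(T^2+t^2)^2}\,e^{-\pi/(\sigma^2t)}\right)\E\big[X_t^{-1}\big].
\end{equation}
In particular, the law of $X_t$ under $\QQ$ differs from its law under $\PP$ for every $t>0$.
\end{theorem}

\begin{proof}
For real $y$ we have $(1-iy)^{-2}=e^{2i\arctan y}/(1+y^2)$. By Lemma~\ref{lem:explicit}, the integrand in \eqref{eq:FO} is therefore
\[
\frac1{\pi(1+y^2)}\exp\Big(iI(\theta_y)+i\sgn(y)\frac\pi v\sqrt{|y|/2}+2i\arctan y\Big).
\]
The exponent is odd in $y$, so $F_O=F$. Proposition~\ref{prop:ann} shows that $F$ is an annihilator with $|F|\le1$. Formula \eqref{eq:diff} follows from \eqref{eq:recip}, because $O(i/s(t))=e^{-\pi/(\sigma^2t)}$.
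\end{proof}

\begin{remark}\rm
Parthasarathy and Sunder \cite{PS98} proved that the variables $\exp(\int_AdW)$, with $A$ a finite union of intervals, are total in $L^2$. For $\sigma=1$ these are, up to constants, products of ratios $X_t/X_u$ with $u<t$. So polynomials do become dense in $L^2$ once negative powers are allowed. In our construction, negative powers are precisely the ones that produce poles.
\end{remark}

\subsection{Solutions with prescribed marginals}

Martingales that share the one-dimensional marginals of geometric Brownian motion are known \cite{Hob13}. We show next that, if the martingale property is dropped, marginals of any fixed order can be matched together with all mixed moments. The perturbation can moreover be confined to an arbitrarily short time interval.

\begin{theorem}\label{thm:marginals}
Let $N\ge1$, $T>0$ and $\varepsilon\in(0,1)$. There is a probability measure $\QQ\ne\PP$, whose density is a function of $(X_t)_{t\le T}$ with values in $[1-\varepsilon,1+\varepsilon]$, such that:
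\begin{enumerate}
\item $X$ has the same mixed moments under $\QQ$ and $\PP$;
\item for all $t_1,\dots,t_N\ge0$, the vector $(X_{t_1},\dots,X_{t_N})$ has the same law under $\QQ$ and $\PP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose disjoint intervals $[a_j,b_j]\subset(0,T)$, for $0\le j\le N$. Let
\[
\beta^j_t=W_t-W_{a_j}-\frac{t-a_j}{b_j-a_j}\,(W_{b_j}-W_{a_j}),\qquad t\in[a_j,b_j],
\]
and extend $\beta^j$ by zero. Put $V=W-\sum_j\beta^j$. The processes $\beta^0,\dots,\beta^N,V$ are jointly Gaussian and uncorrelated, hence independent.

Corollary~\ref{cor:local}, applied on $[a_j,b_j]$ with $r=1$, gives a nonzero real annihilator $F_j$ with $|F_j|\le1$. The shifts used there vanish outside $[a_j,b_j]$, so $\int\theta_y'\,dW=\int\theta_y'\,d\beta^j$. Hence $F_j$ is a function of $\beta^j$. Set $F=F_0\cdots F_N$. Then $|F|\le1$, and $\E[F^2]=\prod_j\E[F_j^2]>0$.

Every monomial factorises as $M=M_VM_0\cdots M_N$, where $M_V$ and $M_j$ are positive integrable functions of $V$ and $\beta^j$ respectively. By independence,
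\[
0=\E[F_0M]=\E[M_V]\,\E[F_0M_0]\prod_{j\ge1}\E[M_j].
\]
Thus $\E[F_0M_0]=0$, and so $\E[FM]=\E[M_V]\prod_j\E[F_jM_j]=0$. This proves the first assertion for $\QQ=(1+\varepsilon F)\PP$.

Given $t_1,\dots,t_N$, one of the $N+1$ intervals, say $[a_j,b_j]$, contains none of them. Then $F_j$ is independent of the family formed by $X_{t_1},\dots,X_{t_N}$ and the other $F_l$. Since $\E[F_j]=0$, we obtain $\E[F\,g(X_{t_1},\dots,X_{t_N})]=0$ for every bounded measurable $g$.
\end{proof}

\subsection{The martingale case}

The equation $dX=\mu X\,dt+\sigma X\,dW$ has a unique solution, and the processes above do not contradict this. The following observation shows that every solution of the problem must differ from $X$ through its drift.

\begin{proposition}
Let $Y$ be a continuous process with the same mixed moments as $X$. If $e^{-\mu t}Y_t$ is a martingale, then $Y$ has the law of $X$.
\end{proposition}

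\begin{proof}
After multiplying both processes by $e^{-\mu t}$, we may assume that $\mu=0$. We have $\E[(Y_0-x_0)^2]=0$. For a partition $(t_k)$ of $[0,t]$ put
\[
R(Y)=\sum_k(Y_{t_{k+1}}-Y_{t_k})^2-\sigma^2\sum_kY_{t_k}^2(t_{k+1}-t_k).
\]
This is a polynomial in the values of $Y$, so $\E[R(Y)^2]=\E[R(X)^2]$. The latter tends to zero with the mesh. Hence $[Y]_t=\sigma^2\int_0^tY_u^2\,du$. By the representation theorem for continuous martingales \cite[Chapter V]{RY99}, we have $dY=\sigma Y\,dB$ for a Brownian motion $B$ on an extension of the probability space. This linear equation has a unique solution.
\end{proof}

\section{Consequences for the signature}

We now turn to the second setting described in the introduction. The signature of the time-augmented path $(t,X_t)$ is the family $S^w$, indexed by words $w$ in the letters $0$ and $1$, defined by
\[
S^\emptyset_t=1,\qquad S^{w0}_t=\int_0^tS^w_u\,du,\qquad S^{w1}_t=\int_0^tS^w_u\circ dX_u .
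\]
We write $\mathcal S_T$ for the real linear span of the $S^w_T$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:sig}
For every $w$, $t\ge0$ and $p<\infty$, the variable $S^w_t$ lies in the $L^p$-closure of $\cP$. The same holds if the Stratonovich integrals are replaced by It\^o integrals.
\end{lemma}

\subsection{The expected signature}

\begin{theorem}[Indeterminacy of the expected signature]\label{thm:sig}
Let $\QQ$ be as in Theorem~\ref{thm:main}. Then $X$ is a continuous semimartingale under $\QQ$, and
\[
\E_\QQ[S^w_t]=\E[S^w_t]\qquad\text{for all words $w$ and all }t\ge0 .
\]
For every $t>0$, the laws of the signature $(S^w_t)_w$ under $\QQ$ and $\PP$ are different. Moreover, $\mathcal S_T$ is not dense in $L^p(\sigma(X_t:t\le T))$ for any $p\ge1$.
\end{theorem}

\begin{proof}
Since $\QQ$ is equivalent to $\PP$, the process $X$ remains a semimartingale and its stochastic integrals are unchanged. The annihilator $F$ is bounded, so Lemma~\ref{lem:sig} gives $\E[FS^w_t]=0$. The laws differ already at the first level, by \eqref{eq:diff}, because $S^1_t=X_t-x_0$. Finally, \eqref{eq:dist} and \eqref{eq:diff} show that $X_T^{-1}$ is not in the $L^1$-closure of $\mathcal S_T$.
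\end{proof}

The obstruction is exponentially small in $1/v$, which explains why it is invisible in short-time expansions. The next result shows that this order is correct.

\begin{proposition}
For $p\in\{1,2\}$,
\[
e^{-\pi/v}\le\frac{\dist_{L^p}(X_T^{-1},\mathcal S_T)}{\E[X_T^{-1}]}\le\exp\left(\frac v2-\frac1{2(e^v-1)}\right).
\]
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:dist}, Lemma~\ref{lem:sig} and \eqref{eq:diff} at $t=T$.

For the upper bound, note that $\mathcal S_T$ contains all polynomials in $X_T$, since the word consisting of $k$ ones gives $(X_T-x_0)^k/k!$. The unit vectors $n_k=X_T^k/\|X_T^k\|_{L^2}$, $k\in\mathbb Z$, satisfy
\begin{equation}\label{eq:gram}
\E[n_jn_k]=q^{(j-k)^2/2},\qquad q=e^{-v}.
\end{equation}
By Vandermonde's formula, the Gram determinant of $K+1$ consecutive vectors $n_k$ is $\prod_{0\le j<k\le K}(1-q^{k-j})$. The squared distance from $n_{-1}$ to the span of $n_0,\dots,n_{K-1}$ is the ratio of two consecutive determinants, namely $\prod_{j=1}^K(1-q^j)$. Its limit as $K\to\infty$ is at most $\exp(-q/(1-q))$. We conclude by using $\|X_T^{-1}\|_{L^2}=e^{v/2}\,\E[X_T^{-1}]$.
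\end{proof}

\subsection{Approximation of European payoffs}

In an indeterminate one-dimensional moment problem, an $L^2$-limit of polynomials is the restriction of an entire function; see \cite{BC81}. Polynomials of the whole path form a much larger space, so one might expect them to approximate more functions of $X_T$. We show that they do not.

\begin{theorem}[Approximable payoffs]\label{thm:payoff}
Let $f:(0,\infty)\to\R$ be measurable with $f(X_T)\in L^2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f(X_T)$ lies in the $L^2$-closure of $\mathcal S_T$.
\item[(ii)] $f(X_T)$ lies in the $L^1$-closure of $\cP$.
\item[(iii)] $f(x)=\sum_{k\ge0}a_kx^k$ for almost every $x>0$, where $\sum_ka_k^2\,\E[X_T^{2k}]<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sig} shows that (i) implies (ii). The matrix \eqref{eq:gram} has bounded row sums and so defines a bounded operator on $\ell^2$. Hence, whenever $\sum_ka_k^2\,\E[X_T^{2k}]<\infty$, the series $\sum_ka_kX_T^k$ converges in $L^2$. It also converges pointwise, because $|a_k|\le C^{k+1}e^{-k^2v}$. Thus (iii) implies (i).

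Assume (ii). Recall that $G_T=\sigma W_T$ has variance $v$, and define the entire function
\[
u(z)=\E\Big[f(X_T)\exp\Big(\frac{zG_T}v-\frac{z^2}{2v}\Big)\Big],\qquad z\in\mathbb C .
\]
Expanding $f(X_T)$ in Hermite polynomials of $G_T$ gives the Bargmann identity
\begin{equation}\label{eq:bargmann}
\E\big[f(X_T)^2\big]=\frac1{\pi v}\int_{\mathbb C}|u(z)|^2e^{-|z|^2/v}\,dA(z),
\end{equation}
where $A$ is planar Lebesgue measure. In particular, $u$ determines $f(X_T)$.

We first show that $u$ is a power series in $e^z$. Let $s$ and $O$ be as in \eqref{eq:choice}, and let $\varphi$ be as in Lemma~\ref{lem:cauchy}. For $h\in\cH$, the variable $I(h)-h(T)G_T/v$ is independent of $G_T$ and has variance $\|h\|^2-h(T)^2/v$. Hence $\E[Z(h)f(X_T)]=u(ih(T))$. Since $s(T)=1$,
\[
\E\big[Z(\theta_y)f(X_T)\big]=g(y),\qquad g(y):=u(2i\arctan y).
\]
The function $g$ is bounded on $\R$, so
\[
C(\zeta):=\int_\R\frac{\varphi(y)g(y)}{y-\zeta}\,dy
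\]
is holomorphic on $\mathbb C\setminus\R$. If $\operatorname{Im}\zeta<0$, then Proposition~\ref{prop:ann} applies to the function $\widetilde O(y)=|\operatorname{Im}\zeta|\,O(y)/(y-\zeta)$. By (ii),
\[
|\operatorname{Im}\zeta|\,C(\zeta)=\E\big[F_{\widetilde O}\,f(X_T)\big]=0 .
\]
Thus $C$ vanishes on the lower half-plane.

Both $\varphi$ and $g$ are holomorphic near the closure of the disc $D=\{|y-1|<1/2\}$. Let $\widetilde C$ be the integral obtained from $C$ by replacing the real diameter of $D$ with the upper semicircle. Then $\widetilde C$ is holomorphic on the union of $D$ and the lower half-plane. It agrees with $C$ on the lower half-plane, so it vanishes on $D$. For $\zeta\in D\cap\HH$, Cauchy's formula now gives
\[
C(\zeta)=C(\zeta)-\widetilde C(\zeta)=2\pi i\,\varphi(\zeta)g(\zeta).
\]
Since $\varphi$ has no zeros in $\HH$, the function
\[
U:=\frac{C}{2\pi i\,\varphi}\circ b_1^{-1}
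\]
is holomorphic on the unit disc. For $\zeta\in D\cap\HH$ and $z=2i\arctan\zeta$ we have $e^z=b_1(\zeta)$, and hence $U(e^z)=u(z)$. These $z$ fill an open subset of the left half-plane, so the identity holds throughout that half-plane. It follows that the entire function $u$ has period $2\pi i$ and that $U$ extends to an entire function. Therefore
\[
u(z)=\sum_{k\ge0}c_ke^{kz},\qquad z\in\mathbb C .
\]
The $c_k$ are real, because $u$ is real on $\R$.

It remains to estimate the coefficients. Restrict the integral in \eqref{eq:bargmann} to the strip $|\operatorname{Im}z|\le\pi$ and apply Parseval's identity on vertical segments. This gives
\[
\E\big[f(X_T)^2\big]\ge\frac2v\,e^{-\pi^2/v}\sum_kc_k^2\int_\R e^{2kx-x^2/v}\,dx
=2\sqrt{\frac\pi v}\,e^{-\pi^2/v}\sum_kc_k^2e^{k^2v}.
\]
Put $a_k=c_k/\E[X_T^k]$, so that $a_k^2\,\E[X_T^{2k}]=c_k^2e^{k^2v}$ is summable. As shown at the start of the proof, $\sum_ka_kX_T^k$ converges in $L^2$ and pointwise. The transform that maps $f(X_T)$ to $u$ maps $X_T^k/\E[X_T^k]$ to $e^{kz}$. Hence the series and $f(X_T)$ have the same transform, and (iii) follows.
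\end{proof}

\begin{corollary}
Let $f$ be measurable with $|f(x)|\le C(1+x)^n$ for some $C$ and $n\in\mathbb N$. Suppose that $f$ does not agree almost everywhere with a polynomial. Then $f(X_T)$ is at positive $L^1$-distance from $\mathcal S_T$. Moreover, there is a probability measure $\QQ$ equivalent to $\PP$, with the same mixed moments and the same expected signature, such that $\E_\QQ[f(X_T)]\ne\E[f(X_T)]$. This applies to every call, put and digital payoff with positive strike.
\end{corollary}

\begin{proof}
Suppose that $f(X_T)$ lies in the $L^1$-closure of $\cP$. By Theorem~\ref{thm:payoff}, $f$ agrees almost everywhere with an entire function whose coefficients satisfy $|a_k|\le C^{k+1}e^{-k^2v}$. Such a function has order zero. Subtract its Taylor polynomial of degree $n$ and divide by $x^{n+1}$. The result is an entire function of order zero that tends to zero along the positive axis. By the Phragm\'en--Lindel\"of principle, an entire function of order less than $1/2$ that is bounded on a ray is constant. So the quotient vanishes and $f$ is a polynomial, contrary to the assumption.

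Hence $f(X_T)$ is at positive $L^1$-distance from $\cP$, and therefore from $\mathcal S_T$ by Lemma~\ref{lem:sig}. The Hahn--Banach theorem provides a real annihilator $F$ with $|F|\le1$ and $\E[Ff(X_T)]\ne0$. We take $\QQ$ as in \eqref{eq:Q}.
\end{proof}

\begin{remark}\rm
These results concern the signature of the price $X$. The logarithm of $X$ is a Brownian motion with drift, and its time-augmented signature is total in $L^2$. Our method relies on the fact that a shift of the Gaussian process acts on $X$ by multiplication. It does not cover every polynomial diffusion with quadratically growing diffusion coefficient. For example, we do not know whether the solution of $dX=(1+\mu X)\,dt+\sigma X\,dW$ is determined by its mixed moments.
\end{remark}

\appendix
\section{Iterated integrals as limits of polynomials}

\begin{proof}[Proof of Lemma~\ref{lem:sig}]
Let $\mathcal A$ be the set of random variables that lie in the $L^p$-closure of $\cP$ for every $p<\infty$. By H\"older's inequality, $\mathcal A$ is an algebra. Call a continuous adapted process $H$ \emph{admissible} if, for every $t$, we have $H_t\in\mathcal A$ and $\sup_{u\le t}|H_u|$ has moments of all orders. The processes $1$ and $X$ are admissible, and so are sums and products of admissible processes.

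Let $H$ be admissible, and let $H^\pi$ be its left-endpoint step approximation along a partition $\pi$ of $[0,t]$. The Riemann sums $\int_0^tH^\pi_u\,du$ and $\int_0^tH^\pi_u\,dX_u$ belong to $\mathcal A$. For $p\ge2$, the equation $dX=\mu X\,du+\sigma X\,dW$ and the Burkholder--Davis--Gundy inequality give
\[
\Big\|\int_0^t(H_u-H^\pi_u)\,dX_u\Big\|_{L^p}\le C\,\Big\|\sup_{u\le t}|H_u-H^\pi_u|\,\sup_{u\le t}X_u\Big\|_{L^p}.
\]
The right-hand side tends to zero with the mesh, by dominated convergence. The same inequality bounds the moments of the running supremum of $\int H\,dX$. Thus $\int H\,dX$ is admissible, and so, more simply, is $\int H\,du$. Induction on the length of the word proves the lemma for It\^o integrals.

For Stratonovich integrals, $S^{w1}=\int S^w\,dX$ if $w$ is empty or ends in $0$. If $w=w'1$, then
\[
S^{w1}_t=\int_0^tS^w_u\,dX_u+\frac{\sigma^2}2\int_0^tS^{w'}_uX_u^2\,du .
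\]
The same induction therefore applies.
\end{proof}

\end{document}
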